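\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newcommand{\E}{\mathbb{E}}

\title{A one-page proof of the Gilbert--Varshamov threshold\\ for random quasi-abelian codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan and Lin proved that the Gilbert--Varshamov bound is the threshold for the relative distance of a random quasi-abelian code, with exponential convergence on both sides. We give a one-page proof that uses no ideals, no structure theory of group algebras and no weight bound for balanced codes. Below the threshold, the relative weight of each codeword is an average of relative weights of uniformly random words. Above the threshold, it suffices that the code contains a repetition of an ordinary random linear code. The proof works for every finite group and gives explicit bounds at every length.
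\end{abstract}

\section{Introduction}

Let $F$ be the field with $q$ elements and let $G$ be a finite group of order $m$. Choose a $k\times n$ matrix $A$ over the group algebra $FG$ uniformly at random, and put
\[
 C_A=\{bA : b\in (FG)^k\}\subseteq (FG)^n .
\]
Listing coefficients makes $C_A$ a linear code of length $mn$ over $F$. It is called \emph{quasi-abelian} when $G$ is abelian.

For a word $v$ over $F$, let $\omega(v)$ be its \emph{relative weight}, the fraction of its coordinates that are nonzero. The relative distance $\Delta(C_A)$ is the least relative weight of a nonzero codeword, with $\Delta(\{0\})=\infty$. Throughout, $0<\delta<1-1/q$ and
\[
 g=g_q(\delta)=1-h_q(\delta),\qquad
 h_q(\delta)=\delta\log_q(q-1)-\delta\log_q\delta-(1-\delta)\log_q(1-\delta).
\]

\begin{theorem}[{Fan and Lin \cite[Theorem 2.1]{FL}}]\label{main}
Fix a finite abelian group $G$ and $r\in(0,1)$, and let $k$ be the integer nearest to $rn$. Then
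\[
 \lim_{n\to\infty}\Pr\big(\Delta(C_A)>\delta\big)=
 \begin{cases}1&\text{if } r<g,\\ 0&\text{if } r>g,\end{cases}
\]
and both limits converge exponentially.
\end{theorem}

\paragraph{Previous work.}
For the trivial group, this is the classical theorem of Varshamov \cite{V} and Pierce \cite{P} on random linear codes. The proof of the general case in \cite[Sections 3--5]{FL} has three main ingredients:
\begin{enumerate}
\item[(i)] an entropy bound on the number of low-weight words in a ``balanced'' code, which feeds a first moment computation organised by the ideals of $FG$;
\item[(ii)] the decomposition of $FG$ into local rings, used to count the messages whose entries generate $FG$;
\item[(iii)] a second moment computation over $FG$, which uses the transitivity of $\mathrm{GL}_k(FG)$ on those messages and bounds correlations ideal by ideal, applying (i) to cosets.
\end{enumerate}
Fan and Lin present the theorem again in \cite[Section 5]{FL22}, under the assumption $\gcd(m,q)=1$ and after again developing the balanced-code bound. Rao and Sprumont \cite{RS} give a direct entropy proof of a bound close to (i) for transitive linear codes, which does not address (ii) or (iii). The theorem has since been used in cryptography \cite[Section 4.5]{BCCD}. I know of no proof of it other than those of Fan and Lin.

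\paragraph{What is new.}
We prove Theorem~\ref{main} without any of (i)--(iii). It follows at once from two inequalities, which need neither commutativity nor any condition on the characteristic. Write
\[
 p_N=\Pr\big(0<\omega(v)\le\delta\big)\qquad\text{for $v$ uniform in $F^N$.}
\]

\begin{theorem}\label{finite}
For every finite group $G$ of order $m$ and all $k,n\ge1$,
\begin{align}
 \Pr\big(\omega(bA)\le\delta\text{ for some }b\ne0\big)&\le m^2q^{\,m+k-ng},\label{below}\\
 \Pr\big(\Delta(C_A)>\delta\big)&\le \frac{1}{1+q^{k-1}p_n}.\label{above}
\end{align}
\end{theorem}

Beyond elementary probability and linear algebra, the proof uses only two textbook facts. Both are already used in the classical proof for the trivial group, and both are proved in the appendix.

\begin{fact}\label{unif}
If $u_1,\dots,u_d\in F^k$ are linearly independent and $M$ is uniform in $F^{k\times n}$, then $(u_1M,\dots,u_dM)$ is uniform in $F^{dn}$.
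\end{fact}

\begin{fact}[Volume of a Hamming ball]\label{ball}
If $v$ is uniform in $F^N$, then $\Pr(\omega(v)\le\delta)\le q^{-Ng}$. Moreover, $p_N=\Omega(q^{-Ng}/N)$ as $N\to\infty$.
\end{fact}

\section{The proof}

Write $A=\sum_{z\in G}A_z\,z$. The $A_z$ are independent uniform $k\times n$ matrices over $F$. Write a message as $b=\sum_{x\in G}b_x\,x$ with $b_x\in F^k$, and regard it as the $m\times k$ matrix over $F$ with rows $b_x$. The codeword $bA=\sum_{y\in G}c_y\,y$ consists of the $m$ blocks
\begin{equation}\label{blocks}
 c_y=\sum_{x\in G}b_xA_{x^{-1}y}\in F^n\qquad(y\in G).
\end{equation}

\begin{proof}[Proof of \eqref{below}]
Fix a message $b$ of rank $d\ge1$ over $F$. Choose $S\subseteq G$ of size $d$ such that the rows $b_s$, $s\in S$, are linearly independent. For $z\in G$ consider the subword
\[
 v_z=(c_{sz})_{s\in S}\in F^{dn}.
\]
By \eqref{blocks},
\[
 c_{sz}=b_sA_z+\sum_{x\ne s}b_xA_{x^{-1}sz},
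\]
and the last sum does not involve $A_z$. So once all the matrices other than $A_z$ are fixed, $v_z$ is a fixed translate of $(b_sA_z)_{s\in S}$. By Fact~\ref{unif}, \emph{each $v_z$ is uniform in $F^{dn}$}.

For each $s$, the product $sz$ runs over $G$ as $z$ does. Hence
\[
 \frac1m\sum_{z\in G}\omega(v_z)
 =\frac1d\sum_{s\in S}\ \frac1m\sum_{z\in G}\omega(c_{sz})
 =\omega(bA).
\]
Thus $\omega(bA)\le\delta$ forces $\omega(v_z)\le\delta$ for some $z$, and Fact~\ref{ball} gives
\[
 \Pr\big(\omega(bA)\le\delta\big)\le m\,q^{-dng}.
\]

There are at most $q^{d(m+k)}$ messages of rank $d$, since each is the product of an $m\times d$ matrix and a $d\times k$ matrix. By the union bound, the probability in \eqref{below} is at most $m\sum_{d=1}^m t^d$, where $t=q^{m+k-ng}$. If $t\le1$ this is at most $m^2t$, and if $t>1$ then \eqref{below} is trivial.
\end{proof}

\begin{proof}[Proof of \eqref{above}]
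The matrix $M=\sum_{z\in G}A_z$ is uniform in $F^{k\times n}$. Take a message whose rows all equal the same $u\in F^k$. By \eqref{blocks}, every block of its codeword equals $uM$. So \emph{$C_A$ contains the word $(uM,\dots,uM)$}, whose relative weight is $\omega(uM)$.

Let $u$ range over the $q^{k-1}$ vectors with first coordinate $1$, and let $X$ count those for which $0<\omega(uM)\le\delta$. Any two of these vectors are linearly independent, so by Fact~\ref{unif} the words $uM$ are uniform and pairwise independent. With $\mu=q^{k-1}p_n$, it follows that $\E X=\mu$ and $\E X^2\le\mu+\mu^2$. The Cauchy--Schwarz inequality $(\E X)^2\le\Pr(X>0)\,\E X^2$ now gives
\[
 \Pr\big(\Delta(C_A)\le\delta\big)\ge\Pr(X>0)\ge\frac{\mu}{1+\mu}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Here $m$ is fixed and $|k-rn|\le\frac12$. If $r<g$, then \eqref{below} gives
\[
 \Pr\big(\Delta(C_A)\le\delta\big)=O\big(q^{-(g-r)n}\big).
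\]
If $r>g$, then \eqref{above} and Fact~\ref{ball} give
\[
 \Pr\big(\Delta(C_A)>\delta\big)=O\big(n\,q^{-(r-g)n}\big).\qedhere
\]
\end{proof}

\section{Remarks}

\paragraph{Further consequences.}
Keep $k$ equal to the integer nearest to $rn$.
\begin{enumerate}
\item \emph{Nonabelian and growing groups.} By Theorem~\ref{finite}, Theorem~\ref{main} holds for every finite group. The group may also vary with $n$. For $r<g$ it suffices that $m\le(g-r-\varepsilon)n$ for some fixed $\varepsilon>0$. For $r>g$ no restriction is needed, since the bound \eqref{above} does not depend on $G$.

\item \emph{The exact exponent below the threshold.} If $r<g$, then \eqref{above} and Fact~\ref{ball} give $\Pr(\Delta(C_A)\le\delta)=\Omega(q^{-(g-r)n}/n)$. Together with \eqref{below}, this shows that for fixed $G$,
\[
 \Pr\big(\Delta(C_A)\le\delta\big)=q^{-(g-r)n+O(\log n)}.
\]

\item \emph{Codes of rate exactly $k/n$.} The event in \eqref{below} includes the case that $bA=0$ for some $b\ne0$. Letting $\delta\to0$, so that $g\to1$, gives
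\[
 \Pr(\dim_F C_A<mk)\le m^2q^{m+k-n}.
\]
For fixed $G$ this is exponentially small, because $r<1$. So Theorem~\ref{main} still holds after conditioning on $C_A$ having rate exactly $k/n$. This recovers \cite[Corollary 6.1 and Lemma 6.3]{FL}.
\end{enumerate}

\paragraph{Origin of the ideas.}
Averaging over the translates of an information set is the idea behind the balanced-code bound. That bound is due to Massey, Piret and Shparlinski in the binary case (see the references in \cite{FL}), and Bazzi and Mitter \cite{BM} applied it to group codes. We average over translates too, but we take $S$ from a row basis of the message matrix and apply a union bound over the $m$ translates. This removes both the ideals and the entropy argument.

The passage from $A$ to $\sum_zA_z$ is the augmentation map, familiar in code-based cryptography as folding (see \cite{BCCD}), and bounding a minimum distance by that of a fixed subcode is a standard device. The point here is that the fixed words $(uM,\dots,uM)$ already reach the threshold. The second moment over $FG$ can therefore be replaced by the classical pairwise independence argument over $F$.

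\appendix
\section{Proofs of the two textbook facts}

\begin{proof}[Proof of Fact~\ref{unif}]
A linear map can take any prescribed values on linearly independent vectors. So $M\mapsto(u_1M,\dots,u_dM)$ is a surjective linear map, and all its fibres have the same size.
\end{proof}

\begin{proof}[Proof of Fact~\ref{ball}]
For $0<\alpha<1-1/q$, give each word of $F^N$ with $w$ nonzero coordinates the mass
\[
 \Big(\frac{\alpha}{q-1}\Big)^{w}(1-\alpha)^{N-w}.
\]
These masses sum to $1$. The displayed expression decreases in $w$ and equals $q^{-Nh_q(\alpha)}$ at $w=\alpha N$. Taking $\alpha=\delta$ shows that at most $q^{Nh_q(\delta)}$ words have $w\le\delta N$. Dividing by $q^N$ gives the first claim.

For the second claim, let $N\ge1/\delta$, $j=\lfloor\delta N\rfloor\ge1$ and $\alpha=j/N$. Under these masses $w$ is binomial with parameters $N$ and $j/N$, so its most likely value is $j$. The words with $w=j$ therefore have total mass at least $1/(N+1)$, and there are at least $q^{Nh_q(j/N)}/(N+1)$ of them. Since $h_q$ is differentiable at $\delta$, we have $Nh_q(j/N)=Nh_q(\delta)+O(1)$. Dividing by $q^N$ gives the second claim.
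\end{proof}

\end{document}
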